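\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\title[Short proofs of congruences for central binomial coefficients]
{Short proofs of the Sun--Tauraso congruences for central binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B65; Secondary 05A15, 05A19, 11A07, 11B39, 11B68}

\begin{document}

\begin{abstract}
Let $q$ be a power of a prime $p$, and let $m$ be an integer prime to $p$.
Sun and Tauraso expressed $\sum_{k<q}\binom{2k}{k+d}/m^k$ and
$d\sum_{0<k<q}\binom{2k}{k+d}/(km^{k-1})$ modulo $p$ through Lucas sequences.
They also found $(q/p)\sum_{0<k<q}\binom{2k}k/k$ modulo $p^3$.
We give short proofs of their three theorems in full generality.
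The two shifted sums are read off from one geometric series.
The congruence modulo $p^3$ comes from an identity in which all terms of odd
order cancel, so that no Wolstenholme-type congruence for binomial coefficients
and no value of a multiple harmonic sum is needed.
\end{abstract}

\maketitle

\section{Introduction}

Partial sums of the central binomial coefficients $\binom{2k}k$, and of their
shifts $\binom{2k}{k+d}$, often have simple residues modulo a prime $p$.
A basic example, found in 2006 by H.~Pan and Z.~W.~Sun \cite{PS}, is
\begin{equation}
\sum_{k=0}^{p-1}\binom{2k}{k+d}\equiv\Big(\frac{p-d}3\Big)\pmod p
\qquad(0\le d\le p),
\end{equation}
with a Jacobi symbol on the right. In 2010 Z.~W.~Sun and R.~Tauraso \cite{ST}
published a broad extension of this congruence and two companion theorems.
These are Theorems 1.1--1.3 below. The statements are theirs, and the aim of
this note is to simplify the proofs.

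We write $[A]$ for $1$ or $0$ according as $A$ is true or false. Two rational
numbers are congruent modulo $p^s$ if their difference has $p$-adic valuation at
least $s$. Let $u_n(x)$ and $v_n(x)$ $(n\in\Z)$ be the solutions of
$w_{n+1}=xw_n-w_{n-1}$ with
\[
u_0(x)=0,\quad u_1(x)=1,\qquad v_0(x)=2,\quad v_1(x)=x.
\]
The recurrence is unchanged by $n\mapsto-n$, and so
\begin{equation}\label{sym}
u_{-n}(x)=-u_n(x),\qquad v_{-n}(x)=v_n(x).
\end{equation}

Here is the main theorem of \cite{ST}.

\begin{theorem}\label{T1}
Suppose that $p$ is a prime, $a$ is a positive integer, and $m,d$ are integers
with $p\nmid m$ and $0\le d\le p^a$. Then
\begin{align}
\sum_{k=0}^{p^a-1}\frac{\binom{2k}{k+d}}{m^k}
&\equiv u_{p^a-d}(m-2)\pmod p,\label{U}\\
d\sum_{k=1}^{p^a-1}\frac{\binom{2k}{k+d}}{km^{k-1}}
&\equiv 2(-1)^d+v_{p^a-d}(m-2)\pmod p\qquad(d>0).\label{V}
\end{align}
For odd $p$, with $\varepsilon=\big(\frac{m(m-4)}{p^a}\big)$, one also has
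\begin{align}
\sum_{k=0}^{p^a-1}\frac{\binom{2k}{k+d}}{m^k}
&\equiv -u_{d-\varepsilon}(m-2)\pmod p,\label{U2}\\
d\sum_{k=1}^{p^a-1}\frac{\binom{2k}{k+d}}{km^{k-1}}
&\equiv 2(-1)^d+v_{d-\varepsilon}(m-2)\pmod p\qquad(d>0).\label{V2}
\end{align}
\end{theorem}

\begin{remark}
The proof in \cite{ST} rests on two exact polynomial identities and a lemma on
Lucas sequences. Several other routes to the unweighted congruence \eqref{U} are
known. Sun \cite[Theorem 2.1]{S} used a recurrence in $d$. V.~J.~W.~Guo and
J.~Zeng \cite{GZ}, working with Gaussian binomial coefficients, matched the
summands with coefficients of Fibonacci polynomials (see also \cite{Ta}).
S.~Mattarei and Tauraso \cite[Section 3]{MT} truncated an algebraic generating
function, for odd $p$. W.~Y.~C.~Chen, Q.~H.~Hou and D.~Zeilberger \cite{CHZ}
proved the case $m=a=1$ by combining a geometric series with
$(1+z)^p\equiv1+z^p \pmod p$ (see also \cite{AZ}).

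Lemma \ref{L1} below uses this last device, and for \eqref{U} alone we claim no
new idea. The gain is that the weighted congruence \eqref{V}, for which we know
no general proof besides the original one, is the same power series congruence
multiplied by $m(1-z)/(1+z)$. Both are obtained with no induction, no boundary
term to evaluate, and no separate treatment of $p=2$, $a>1$ or $d=p^a$.
\end{remark}

The second theorem covers the weighted sum with $d=0$.

\begin{theorem}\label{T2}
Put $V_0(x)=2$, $V_1(x)=x$ and $V_{n+1}(x)=x(V_n(x)+V_{n-1}(x))$ for $n\ge1$.
For every prime $p$ and every integer $m$ with $p\nmid m$,
\begin{equation}\label{W}
\frac12\sum_{k=1}^{p-1}(-1)^k\frac{\binom{2k}k}{km^{k-1}}
\equiv\frac{m^p-V_p(m)}p\pmod p.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{ST} this is deduced from a weighted sum of \eqref{V} over $d$, followed
by a computation modulo $p^2$. A polynomial form for odd $p$, in terms of finite
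logarithms, is in \cite{MT}. We simply reduce the classical Girard--Waring
expansion of $V_p(m)$ term by term. The binomial congruence used for this also
occurs, in Gaussian form, in \cite[Section 3]{Ta}.
\end{remark}

The third theorem goes to the modulus $p^3$. As usual, $B_n$ is the $n$th
Bernoulli number.

\begin{theorem}\label{T3}
For every prime $p$ and every positive integer $a$,
\begin{equation}
p^{a-1}\sum_{k=1}^{p^a-1}\frac{\binom{2k}k}k\equiv
\begin{cases}
2\pmod{p^3}&\text{if } p=2,\\
5\pmod{p^3}&\text{if } p=3,\\
\frac89p^2B_{p-3}\pmod{p^3}&\text{if } p>3.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
The proof in \cite{ST} starts from an identity of T.~B.~Staver \cite{St}. It then
needs the residue of $\binom{2p^a-1}{p^a-1}$ modulo $p^3$, an expansion of
$\binom{p^a-1}k^{-2}$, and the residues of both $\sum_{0<j\le k<p}1/(jk^2)$ and
$\sum_{0<k<p}1/k^2$. For $a=1$, Tauraso later raised the modulus, using Staver's
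identity in \cite{Tb} and a WZ identity involving $\binom{n+k}k/\binom nk$ in
\cite[Section 4]{Tc}.

We start from another identity of Tauraso \cite[(16)]{Td}, which we reprove by
summing a symmetric array. The step that we have not seen elsewhere is to
combine it with Euler's binomial formula for the harmonic numbers, which makes
the terms of odd order cancel exactly (Lemma \ref{L2}). Of the ingredients listed
above only the classical residue of $\sum_{0<k<p}1/k^2$ remains. Prime powers
and the primes $2$ and $3$ are handled by counting factors of $p$.
\end{remark}

Section 2 contains the two formulas on which the note is based. Sections 3, 4
and 5 are devoted to Theorems \ref{T1}, \ref{T2} and \ref{T3}, and are
independent of one another.

\section{Two auxiliary formulas}

\begin{lemma}\label{L1}
Let $q=p^a$ with $p$ prime and $a\ge1$, and let $m$ be an integer prime to $p$.
In the power series ring $\F_p[[z]]$,
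\begin{equation}\label{geo}
\frac z{(1+z)^2-mz}\equiv\sum_{k=0}^{q-1}\frac{z^{q-k}(1+z)^{2k}}{m^k}
\pmod{z^{q+1}}.
\end{equation}
\end{lemma}

\begin{proof}
The left side is the geometric series $\sum_{j\ge1}m^{j-1}z^j(1+z)^{-2j}$.
Drop the terms with $j>q$ and put $j=q-k$ in the others. Then use $m^{q-1}=1$ and
$z(1+z)^{-2q}=z(1+z^q)^{-2}\equiv z\pmod{z^{q+1}}$.
\end{proof}

\begin{lemma}\label{L2}
Let $n$ be a positive integer and put $r_k=n/k$. Then
\begin{equation}\label{even}
\frac{3n}4\sum_{k=1}^{n-1}\frac{\binom{2k}k}k+[2\mid n]
=\sum_{k=1}^{n-1}r_k^2
\sum_{\substack{J\subseteq\{1,\dots,k-1\}\\ |J|\ \mathrm{even}}}\ \prod_{j\in J}r_j,
\end{equation}
where the empty product is $1$.
\end{lemma}

\begin{proof}
Write $H_n=\sum_{k=1}^n1/k$, and consider the symmetric array
\[
f(j,k)=\frac{(j+k-1)!}{j!\,k!}
=\frac1k\left(\binom{j+k}k-\binom{j+k-1}k\right)\qquad(j,k\ge1).
\]
By telescoping, $\sum_{j=1}^Nf(j,k)=\big(\binom{N+k}k-1\big)/k$. The sum of $f$
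over the square $0<j,k<n$ is twice its sum over the triangle $0<j\le k<n$, minus
its sum over the diagonal. That is,
\[
\sum_{k=1}^{n-1}\frac{\binom{n+k-1}k-1}k
=2\sum_{k=1}^{n-1}\frac{\binom{2k}k-1}k-\sum_{k=1}^{n-1}\frac{\binom{2k}k}{2k}.
\]
This is Tauraso's identity
\begin{equation}\label{tau}
\frac32\sum_{k=1}^{n-1}\frac{\binom{2k}k}k
=\sum_{k=1}^{n-1}\frac1k\binom{n+k-1}k+H_{n-1}.
\end{equation}
Next, Euler's formula
\[
H_n=\int_0^1\frac{1-(1-t)^n}t\,dt=\sum_{k=1}^n\frac{(-1)^{k-1}}k\binom nk
\]
gives
\[
H_{n-1}=\sum_{k=1}^{n-1}\frac{(-1)^{k-1}}k\binom nk-\frac2n[2\mid n].
\]
Substitute this into \eqref{tau} and multiply by $n/2$. Since
\[
\binom{n+k-1}k=r_k\prod_{0<j<k}(1+r_j),\qquad
(-1)^{k-1}\binom nk=r_k\prod_{0<j<k}(1-r_j),
\]
the left side of \eqref{even} equals
\[
\sum_{k=1}^{n-1}\frac{r_k^2}2
\bigg(\prod_{0<j<k}(1+r_j)+\prod_{0<j<k}(1-r_j)\bigg).
\]
When the two products are expanded, the monomials of odd degree cancel and we
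obtain \eqref{even}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Put $q=p^a$, and let $u_n$ and $v_n$ be the images of $u_n(m-2)$ and $v_n(m-2)$
in $\F_p$. The recurrences say that
\[
\sum_{n\ge0}u_nz^n=\frac z{(1+z)^2-mz},\qquad
\sum_{n\ge0}v_nz^n=\frac{2(1+z)-mz}{(1+z)^2-mz}.
\]
As $\binom{2k}{k-d}=\binom{2k}{k+d}$, comparing the coefficients of $z^{q-d}$ in
\eqref{geo} gives \eqref{U}.

Subtracting $2/(1+z)$ from the second series, and using \eqref{geo} again, we get
\begin{align*}
\sum_{n\ge0}\big(v_n-2(-1)^n\big)z^n
&=\frac{m(1-z)}{1+z}\cdot\frac z{(1+z)^2-mz}\\
&\equiv\sum_{k=0}^{q-1}\frac{z^{q-k}(1-z)(1+z)^{2k-1}}{m^{k-1}}\pmod{z^{q+1}}.
\end{align*}
Compare the coefficients of $z^{q-d}$ for $d>0$. On the left we find
$v_{q-d}+2(-1)^d$, because $(-1)^q=-1$ in $\F_p$. On the right the term $k=0$
contributes nothing, and for $k\ge1$ the numerator contributes the integer
\[
\binom{2k-1}{k-d}-\binom{2k-1}{k-d-1}
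=\Big(\frac{k+d}{2k}-\frac{k-d}{2k}\Big)\binom{2k}{k-d}
=\frac dk\binom{2k}{k+d}.
\]
This proves \eqref{V}.

Now let $p$ be odd. By \eqref{sym}, the congruences \eqref{U2} and \eqref{V2}
follow once we know that $u_{q-d}=u_{\varepsilon-d}$ and
$v_{q-d}=v_{\varepsilon-d}$. If $\varepsilon=0$, then $m\equiv4\pmod p$, so
$u_n=n$ and $v_n=2$, and both equalities hold. Otherwise choose
$\delta\in\F_{p^2}$ with $\delta^2=m(m-4)\ne0$, and put $\alpha=(m-2+\delta)/2$.
Then $\alpha^{-1}=(m-2-\delta)/2$, and
\[
u_n=\frac{\alpha^n-\alpha^{-n}}\delta,\qquad v_n=\alpha^n+\alpha^{-n}
\qquad(n\in\Z).
\]
Euler's criterion gives $\delta^p=\big(\frac{m(m-4)}p\big)\delta$, so
$\delta^q=\varepsilon\delta$. Hence $\alpha^q=\alpha^\varepsilon$, and again both
equalities hold. \qed

\section{Proof of Theorem \ref{T2}}

Write $1-mz-mz^2=(1-\alpha z)(1-\beta z)$ with $\alpha,\beta\in\mathbb C$. Then
$V_n(m)=\alpha^n+\beta^n$, and hence
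\[
\sum_{n\ge1}V_n(m)\frac{z^n}n=-\log\big(1-mz(1+z)\big)
=\sum_{j\ge1}\frac{m^jz^j(1+z)^j}j.
\]
Taking the coefficient of $z^p$, with $j=p-k$, we obtain
\[
\frac{m^p-V_p(m)}p=\sum_{k=1}^{p-1}\binom{p-k}k\frac{m^{p-k}}{k-p}.
\]
For $0<k<p$ we have $m^{p-k}/(k-p)\equiv1/(km^{k-1})\pmod p$ and, as $p\nmid k!$,
\[
\binom{p-k}k\equiv\binom{-k}k=(-1)^k\binom{2k-1}k
=\frac{(-1)^k}2\binom{2k}k\pmod p.
\]
This proves \eqref{W}, for $p=2$ as well as for odd $p$. \qed

\section{Proof of Theorem \ref{T3}}

Let $T=p^{a-1}\sum_{k=1}^{p^a-1}\binom{2k}k/k$, and take $n=p^a$ in Lemma
\ref{L2}. The left side of \eqref{even} becomes $\frac{3p}4T+[p=2]$. On the right
side every $r_k$ is divisible by $p$. Moreover $r_k$ is divisible by $p^2$ except
at the $p-1$ indices $k=ip^{a-1}$ $(0<i<p)$, where $r_k=p/i$.

\medskip
\emph{Case $p=2$.} The right side of \eqref{even} is divisible by $4$. So
$\frac32T\equiv-1\pmod4$, and $T\equiv-\frac23\equiv2\pmod8$.

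\medskip
\emph{Case $p=3$.} A term with $J\ne\emptyset$ has at least four factors and at
least three distinct indices. One of its factors is therefore divisible by $9$,
and the term is divisible by $3^5$. The squares $r_k^2$ not divisible by $3^5$ are
$9$, $9/4$ and, if $a\ge2$, the six numbers $81/i^2$ with $0<i<9$ and $3\nmid i$.
Each of these six is congruent to $81$ modulo $3^5$, so their sum is divisible by
$3^5$. Thus $\frac94T\equiv9+\frac94\pmod{3^5}$, and $T\equiv5\pmod{27}$.

\medskip
\emph{Case $p>3$.} Modulo $p^4$ only the terms with $J=\emptyset$ and
$k=ip^{a-1}$ remain, so
\[
T\equiv\frac{4p}3\sum_{i=1}^{p-1}\frac1{i^2}\pmod{p^3}.
\]
The classical congruence of Glaisher \cite{G},
\begin{equation}\label{gl}
\sum_{i=1}^{p-1}\frac1{i^2}\equiv\frac23pB_{p-3}\pmod{p^2}\qquad(p>3),
\end{equation}
now gives $T\equiv\frac89p^2B_{p-3}\pmod{p^3}$. \qed

\begin{remark}
For completeness we recall the standard derivation of \eqref{gl}. If $s,t$ are
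positive even integers with $s\equiv t\not\equiv0\pmod{p-1}$, then
$\sum_{i=1}^{p-1}i^s\equiv pB_s\pmod{p^2}$, and $B_s/s$ and $B_t/t$ are
$p$-integral and congruent modulo $p$ (Kummer); see \cite[Section 15.2]{IR}.
Take $s=p(p-1)-2$ and $t=p-3$. Then $i^s\equiv i^{-2}\pmod{p^2}$ for $0<i<p$, and
$s/t\equiv2/3\pmod p$. This yields \eqref{gl}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AZ} M. Apagodu and D. Zeilberger, \emph{Using the ``freshman's dream''
to prove combinatorial congruences}, Amer. Math. Monthly \textbf{124} (2017),
597--608.

\bibitem{CHZ} W. Y. C. Chen, Q. H. Hou and D. Zeilberger, \emph{Automated
discovery and proof of congruence theorems for partial sums of combinatorial
sequences}, J. Difference Equ. Appl. \textbf{22} (2016), 780--788.

\bibitem{G} J. W. L. Glaisher, \emph{On the residues of the sums of products of
the first $p-1$ numbers, and their powers, to modulus $p^2$ or $p^3$},
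Quart. J. Math. \textbf{31} (1900), 321--353.

\bibitem{GZ} V. J. W. Guo and J. Zeng, \emph{Some congruences involving central
$q$-binomial coefficients}, Adv. in Appl. Math. \textbf{45} (2010), 303--316.

\bibitem{IR} K. Ireland and M. Rosen, \emph{A Classical Introduction to Modern
Number Theory}, 2nd ed., Grad. Texts in Math. 84, Springer, New York, 1990.

\bibitem{MT} S. Mattarei and R. Tauraso, \emph{From generating series to
polynomial congruences}, J. Number Theory \textbf{182} (2018), 179--205.

\bibitem{PS} H. Pan and Z. W. Sun, \emph{A combinatorial identity with
application to Catalan numbers}, Discrete Math. \textbf{306} (2006), 1921--1940.

\bibitem{St} T. B. Staver, \emph{Om summasjon av potenser av
binomialkoeffisientene}, Norsk Mat. Tidsskr. \textbf{29} (1947), 97--103.

\bibitem{S} Z. W. Sun, \emph{Various congruences involving binomial coefficients
and higher-order Catalan numbers}, arXiv:0909.3808.

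\bibitem{ST} Z. W. Sun and R. Tauraso, \emph{New congruences for central binomial
coefficients}, Adv. in Appl. Math. \textbf{45} (2010), 125--148; arXiv:0805.0563.

\bibitem{Ta} R. Tauraso, \emph{$q$-Analogs of some congruences involving Catalan
numbers}, arXiv:0905.3816.

\bibitem{Tb} R. Tauraso, \emph{New harmonic number identities with applications},
arXiv:0912.2497.

\bibitem{Tc} R. Tauraso, \emph{Some $q$-analogs of congruences for central
binomial sums}, arXiv:1201.6152.

\bibitem{Td} R. Tauraso, \emph{A bivariate generating function for zeta values
and related supercongruences}, arXiv:1806.00846.

\end{thebibliography}

\end{document}
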